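\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec,enumerate}
\usepackage[margin=3cm]{geometry}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{10pt}{.5em}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\dv}{\preccurlyeq}
\newcommand{\lt}[2]{\langle #1,#2\rangle}
\newcommand{\Ms}{\mathbf{M}}
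\newcommand{\Ss}{\mathbf{S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
{\Large THE LENGTH OF GARSIDE NORMALISATION SEQUENCES}

\bigskip\hrule height 1.5pt \bigskip

\begin{small}
\begin{minipage}{12cm}
\noindent\textbf{Abstract --}
Dehornoy and Guiraud proved that, in a quadratic normalisation of class $(4,3)$, every rewriting sequence from a word of length $p$ has at most $2^p-p-1$ steps. We determine whether this exponential bound can be improved. It cannot: it is attained for every $p$, already by the greedy normalisation of a Garside family. On the other hand, every single \emph{finite} Garside family has polynomial complexity. If the family has height $D$, there are at most $\binom{p+D}{D+1}-p$ steps, and this degree is optimal up to one. The proof rests on a sharp bound for chains in the powers of a Garside family, which also shows that the norm of $\Delta^m$ is polynomially bounded in every Garside monoid.

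\bigskip\noindent\textbf{M.S.C. 2020 --} 20M05, 68Q42, 20F36.
\end{minipage}

\bigskip
\begin{minipage}{12cm}
\renewcommand{\contentsname}{}
\setcounter{tocdepth}{2}
\tableofcontents
\end{minipage}
\end{small}
\end{center}

\newpage

\section*{Introduction}

A Garside family in a monoid $M$ is a generating set $S$ that gives every element a greedy decomposition: one removes the greatest left divisor that belongs to $S$, and one repeats with what remains. The precise conditions are recalled in Section~\ref{S:Families}. The greedy decomposition can be computed locally, by replacing two adjacent letters $s|t$ with the greedy decomposition of their product. For example, in the free commutative monoid on $a$ and $b$, with $S=\{1,a,b,ab\}$, we have
\[
a\,|\,b\,|\,a \;\longrightarrow\; ab\,|\,1\,|\,a \;\longrightarrow\; ab\,|\,a\,|\,1 .
\]
These steps can be performed in any order, and they always lead to the same normal word. Our purpose is to find out how long this can take. We denote by $T_S(p)$ the greatest length of a rewriting sequence that starts from a word of $p$ letters.

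The greedy normal form goes back to the work of Garside on braids~\cite{Garside69}, and its general theory is developed in~\cite{DDGKM}. Dehornoy and Guiraud placed it in the wider setting of quadratic normalisations, which they sort by a pair of integers called the class~\cite{DG16}; see also the survey~\cite{Dehornoy15}. In class $(3,3)$, which contains the usual normal form of Garside monoids, no rewriting sequence is longer than $p(p-1)/2$. In class $(4,4)$, termination may fail. General Garside families lie in between, in class $(4,3)$, and the termination theorem of~\cite{DG16} for that class comes with the bound
\[
2^p-p-1 .
\]
The same paper identifies the only pattern by which the value $11$ can be reached for $p=4$. It leaves open the true order of growth and, in particular, whether a polynomial bound holds. The familiar examples point to a quadratic answer. Indeed, $T_S$ is at most quadratic as soon as $S$ is finite and $M$ has an additive length function, which covers the finite Garside families of Artin--Tits monoids~\cite{DDH15}. Beyond such cases we know of no earlier subexponential upper bound, even for one fixed finite family, and of no superpolynomial example.

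We settle the question in two parts. First, Theorem~\ref{T:Sharp} gives a countable Garside family $\Ss$ such that
\[
T_{\Ss}(p)\;=\;2^p-p-1\qquad\text{for every $p\geq 1$.}
\]
So there is no polynomial bound in class $(4,3)$, and the bound of Dehornoy and Guiraud cannot be lowered even by one. Second, Theorem~\ref{T:Polynomial} shows that exponential growth never occurs for a fixed finite Garside family. The relevant parameter is the \emph{height} of $S$, that is, the greatest length of a chain in $S$ for left divisibility. If $T(p,D)$ is the supremum of $T_S(p)$ over all Garside families of height at most $D$, the two theorems give
\begin{equation}\label{E:Summary}
\sum_{k=2}^{D}\binom{p}{k}\;\leq\; T(p,D)\;\leq\;\binom{p+D}{D+1}-p .
\end{equation}
The lower bound is reached by one finite family that depends only on $D$. In particular, no polynomial degree works for all finite Garside families.

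Let us describe the proofs. In Section~\ref{S:Families}, we recall the properties of heads that we need. We also observe that the steps performed at the $m$th position trace out a chain of the set $S^m$ of products of $m$ letters.

In Section~\ref{S:Chains}, we prove that such a chain has at most $\binom{m+D}{D}$ elements, and that this is optimal (Theorem~\ref{T:Chain}). To each element of the chain, we attach the changes of its normal form that are still to come and that do not wait for an earlier letter to change. There are at most $D$ of them, and their positions determine the element. The binomial count that concludes this argument is known from the optimal layout of paths in a chain network, by Gerstel, Wool and Zaks~\cite{GWZ95}. As a further consequence, Corollary~\ref{C:Norm} bounds the norm of $\Delta^m$ polynomially in every Garside monoid.

In Section~\ref{S:Long}, we build the long rewriting sequences. The monoid is a semidirect product of a free monoid with the additive monoid of the ordinals below $\omega^\omega$, and its rewriting system contains a recursion of the Tower of Hanoi type. This monoid is only left-cancellative, but Theorem~\ref{T:Cancellative} transfers each sequence to a finite Garside family in a submonoid of a free group.

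Two points are not decided here. The degrees in~\eqref{E:Summary} are $D$ and $D+1$, and we do not close this gap. Moreover, our polynomial bound uses left divisibility in an essential way, so it says nothing about finite normalisations of class $(4,3)$ that do not come from a Garside family.

\section{Garside families and their rewriting systems}
\label{S:Families}

\subsection{Garside families}

\subsubsection{Divisibility}

Throughout, monoids are left-cancellative and have no invertible element other than $1$. We write $f\dv g$ if $g=fg'$ for some $g'$. This element $g'$ is unique. It is denoted by $f\backslash g$ and called a \emph{right divisor} of $g$. The relation $\dv$ is a partial order, whose strict version is denoted by $\prec$. If $S$ is a subset of a monoid, then $S^m$ is the set of products of $m$ elements of $S$.

\subsubsection{Heads}

A \emph{Garside family} in a monoid $M$ is a subset $S$ that contains $1$ and satisfies the following conditions:
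\begin{enumerate}[\quad(G1)]
\item $S$ generates $M$;
\item every right divisor of an element of $S$ belongs to $S$;
\item for every $g$ in $M$, the set $\{s\in S \mid s\dv g\}$ has a greatest element $H(g)$.
\end{enumerate}
This is one of the equivalent definitions of~\cite[Chapter~IV]{DDGKM}. The element $H(g)$ is the \emph{head} of $g$. The map $H$ is nondecreasing and, by (G1), we have $H(g)\neq 1$ whenever $g\neq 1$. The \emph{iterated heads} of $g$ are defined by
\[
H_0(g)=1
\qquad\text{and}\qquad
H_{i+1}(g)=H_i(g)\,H\big(H_i(g)\backslash g\big).
\]
Thus $H_i(g)$ is the product of the first $i$ letters of the greedy decomposition of $g$. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{L:Heads}
Let $S$ be a Garside family in $M$.
\begin{enumerate}[\bf i)]
\item We have $H(fg)=H(fH(g))$ for all $f$ and $g$ in $M$.
\item The element $H_i(g)$ is the greatest left divisor of $g$ in $S^i$. In particular, $H_m(g)=g$ holds for every $g$ in $S^m$.
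\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{i)} Assume first that $f$ is in $S$. Then $H(fg)=fr$ for some $r$, which is in $S$ by (G2). Left cancellation gives $r\dv g$, hence $r\dv H(g)$. We obtain $H(fg)\dv fH(g)\dv fg$, and the equality follows. In general, we argue by induction on the length of a decomposition of $f$ over $S$. If $f=sf'$ with $s$ in $S$, then
\[
H(sf'g)=H\big(sH(f'g)\big)=H\big(sH(f'H(g))\big)=H\big(sf'H(g)\big).
\]

\textbf{ii)} By construction, $H_i(g)$ is a left divisor of $g$ in $S^i$. We prove that it is the greatest one by induction on $i$, the case $i=0$ being clear. Assume that $fs\dv g$, with $f$ in $S^i$ and $s$ in $S$. By the induction hypothesis, we can write $H_i(g)=fk$ and $g=fkr$. Then $s\dv kr$, so that $s\dv H(kr)\dv kH(r)$ by~\textbf{i)}. Hence $fs\dv fkH(r)=H_{i+1}(g)$.
\end{proof}

\subsubsection{Height}

The \emph{height} of $S$ is the supremum of the integers $D$ for which $S$ contains a chain $1\prec s_1\prec\cdots\prec s_D$. A finite Garside family has height at most $|S|-1$.

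\subsection{Greedy normalisation}

\subsubsection{Rewriting sequences}

Let $S$ be a Garside family. We write $s_1|\cdots|s_p$ for a word over $S$, and $s_1\cdots s_p$ for its value in $M$. The \emph{rewriting system of $S$} has one rule
\[
s\,|\,t\;\longrightarrow\; H(st)\;\big|\;H(st)\backslash st
\]
for each pair $(s,t)$ of elements of $S$ such that $H(st)\neq s$. The second letter on the right is in $S$, because $s\dv H(st)$ makes it a right divisor of $t$. A \emph{step at position $i$} applies a rule to the $i$th and $(i+1)$th letters of a word. We denote by $T_S(p)$ the supremum of the numbers of steps in the rewriting sequences that start from a word of length $p$.

The \emph{partial products} of a word $s_1|\cdots|s_p$ are the elements $x_i=s_1\cdots s_i$ of $S^i$, for $0\leq i\leq p$. A step at position $i$ has the following effect on them:
\begin{equation}\label{E:Step}
x_i \;\text{ is replaced by }\; x_{i-1}\,H(x_{i-1}\backslash x_{i+1})\;\succ\; x_i,
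\end{equation}
and $x_j$ is unchanged for every $j\neq i$.

\begin{remark}
One often removes the letter $1$ from the alphabet and erases it whenever it appears. A rewriting sequence of that variant lifts to one of our system that is at least as long: instead of erasing $1$, we move it to the end of the word with the rules $1|s\to s|1$. So our upper bounds hold for the variant. Our lower bounds hold as well, since the words of Section~\ref{S:Long} never contain the letter $1$.
\end{remark}

\subsubsection{Quadratic normalisations}

A \emph{quadratic normalisation} is a length-preserving normal form for the words over some alphabet, such that a word is normal exactly when its factors of length two are normal, and such that every word can be normalised by successively normalising factors of length two. The latter operations are the steps of its rewriting system. It has \emph{class $(4,3)$} if every word of length three becomes normal after normalising its factors at positions $1,2,1,2$, and also after normalising those at positions $2,1,2$. We use only the following facts about this notion.

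\begin{theorem}[Dehornoy and Guiraud~{\cite[Sections~5 and~6]{DG16}}]\label{T:DG}
In a quadratic normalisation of class $(4,3)$, every rewriting sequence from a word of length $p$ has at most $2^p-p-1$ steps. The rewriting system of a Garside family $S$ is that of a quadratic normalisation of class $(4,3)$, so that $T_S(p)\leq 2^p-p-1$.
\end{theorem}

\section{Garside families of finite height}
\label{S:Chains}

\subsection{Chains in the powers of a Garside family}

\begin{theorem}\label{T:Chain}
If $S$ is a Garside family of finite height $D$, then every chain of $(S^m,\dv)$ has at most $\binom{m+D}{D}$ elements.
\end{theorem}

It is enough to treat finite chains. We fix one, $g_0\prec g_1\prec\cdots\prec g_N$, for the rest of the proof.

\subsubsection{Levels and pending indices}

For $1\leq k\leq N$, the \emph{level} $\lambda(k)$ is the least integer $i$ such that $H_i(g_{k-1})\neq H_i(g_k)$. By Lemma~\ref{L:Heads}, it exists and satisfies $1\leq\lambda(k)\leq m$. For $0\leq t\leq N$, the set of indices \emph{pending at $t$} is
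\[
K_t\;=\;\big\{\,k \;\big|\; t<k\leq N \text{ and } \lambda(j)\geq\lambda(k) \text{ whenever } t<j\leq k\,\big\}.
\]

\begin{lemma}\label{L:Pending}
Each set $K_t$ has at most $D$ elements.
\end{lemma}

\begin{proof}
For $t\leq j\leq N$, we put $d_j=g_t\backslash g_j$. By left cancellation, we have $1=d_t\dv d_{t+1}\dv\cdots\dv d_N$. Hence
\[
1=H(d_t)\;\dv\; H(d_{t+1})\;\dv\;\cdots\;\dv\; H(d_N).
\]
This sequence lies in $S$, so at most $D$ of its inequalities are strict. It remains to prove that $H(d_{k-1})\neq H(d_k)$ for every $k$ in $K_t$.

Let $k$ be in $K_t$ and put $i=\lambda(k)$. For $t<j\leq k$, we have $\lambda(j)>i-1$, hence $H_{i-1}(g_{j-1})=H_{i-1}(g_j)$. Thus $H_{i-1}(g_j)$ takes one and the same value $x$ for all $t\leq j\leq k$. We write $g_t=xf$. For $t\leq j\leq k$, we then have $x\backslash g_j=fd_j$, and Lemma~\ref{L:Heads} gives
\[
H_i(g_j)\;=\;x\,H(fd_j)\;=\;x\,H\big(fH(d_j)\big).
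\]
The left-hand side takes different values for $j=k-1$ and $j=k$, by definition of $\lambda(k)$. Therefore $H(d_{k-1})\neq H(d_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Chain}]
For $0\leq t\leq N$, let $v_t$ be the vector of $\Nb^m$ whose $i$th coordinate is the number of elements of $K_t$ of level $i$. For $t<N$, the definition of pending indices gives
\[
K_t\;=\;\{t+1\}\;\sqcup\;\big\{\,k\in K_{t+1}\;\big|\;\lambda(k)\leq\lambda(t+1)\,\big\}.
\]
So $v_t$ and $v_{t+1}$ agree in the coordinates $i<\lambda(t+1)$, and $v_t$ exceeds $v_{t+1}$ by one in the coordinate $\lambda(t+1)$. The sequence $v_0,\dots,v_N$ is therefore strictly decreasing for the lexicographic order, and its $N+1$ terms are distinct. By Lemma~\ref{L:Pending}, the coordinates of each $v_t$ add up to at most $D$. There are exactly $\binom{m+D}{D}$ such vectors in $\Nb^m$.
\end{proof}

\begin{example}
Theorem~\ref{T:Chain} is optimal for all $m$ and $D$. The ordinals below $\omega^D$ form a left-cancellative monoid under addition, in which $\dv$ is the usual order. The set $S=\{0,1,\omega,\dots,\omega^{D-1}\}$ is a Garside family of height $D$, and the head of a nonzero ordinal is the largest power of $\omega$ that does not exceed it. The set $S^m$ consists of the nonincreasing sums of at most $m$ powers of $\omega$. It is a chain with $\binom{m+D}{D}$ elements.
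\end{example}

\subsection{Polynomial bounds}

\begin{theorem}\label{T:Polynomial}
If $S$ is a Garside family of finite height $D$, then, for every $p\geq 1$,
\[
T_S(p)\;\leq\;\binom{p+D}{D+1}-p .
\]
In particular, $T_S$ is bounded by a polynomial for every finite Garside family $S$.
\end{theorem}

\begin{proof}
Let us consider a rewriting sequence from a word of length $p$. By~\eqref{E:Step}, the successive values of the partial product $x_i$ form a chain of $S^i$, and each step at position $i$ produces a new value. By Theorem~\ref{T:Chain}, there are at most $\binom{i+D}{D}-1$ such steps. We conclude with
\[
\sum_{i=0}^{p-1}\left(\binom{i+D}{D}-1\right)\;=\;\binom{p+D}{D+1}-p. \qedhere
\]
\end{proof}

\subsubsection{Garside monoids}

Let $M$ be a Garside monoid with Garside element $\Delta$. The \emph{norm} $\|g\|$ of an element $g$ is the greatest number of nontrivial factors in a decomposition of $g$. Charney, Meier and Whittlesey call $\Delta$ \emph{tame} when $\|\Delta^m\|$ grows linearly with $m$~\cite{CMW04}, a condition studied further by Sibert~\cite{Sibert04}. Without any assumption on $\Delta$, the growth is at most polynomial.

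\begin{corollary}\label{C:Norm}
In every Garside monoid, we have $\|\Delta^m\|\leq\binom{m+\|\Delta\|}{\|\Delta\|}-1$ for all $m\geq 0$.
\end{corollary}

\begin{proof}
The divisors of $\Delta$ form a Garside family $S$ of height $\|\Delta\|$, and $S^m$ is the set of left divisors of $\Delta^m$, see~\cite[Chapters~I and~V]{DDGKM}. The partial products of a decomposition of $\Delta^m$ into $n$ nontrivial factors form a chain of $S^m$ with $n+1$ elements, to which Theorem~\ref{T:Chain} applies.
\end{proof}

\section{Long rewriting sequences}
\label{S:Long}

\subsection{A Garside family built from ordinals}

\subsubsection{Truncation}

Every ordinal $\alpha<\omega^\omega$ is, in a unique way, a finite nonincreasing sum of powers $\omega^j$ with $j$ in $\Nb$. We call these powers the \emph{terms} of $\alpha$, and we count them with multiplicity. For $\beta\neq 0$, the sum $\alpha+\beta$ is obtained by deleting the terms of $\alpha$ that are smaller than the first term of $\beta$, and by appending the terms of $\beta$. This addition is left-cancellative, and the equation $\alpha+\xi=\beta$ has a solution if, and only if, $\alpha\leq\beta$.

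For $r$ in $\Nb$, let $[\alpha]_r$ be the ordinal obtained from $\alpha$ by deleting the terms $\omega^j$ with $j<r$. The description of the sum gives
\begin{equation}\label{E:Truncation}
[\alpha+\beta]_r=[\alpha]_r+[\beta]_r
\qquad\text{and}\qquad
\big[[\alpha]_r\big]_{r'}=[\alpha]_{\max(r,r')} .
\end{equation}

\subsubsection{The monoid $\Ms$}

Let $B^*$ be the free monoid on letters $b_0,b_1,b_2,\dots$, with empty word $\varepsilon$. For $w$ in $B^*$, let $\mu(w)$ be the greatest index of a letter of $w$, with $\mu(\varepsilon)=0$. We define $\Ms$ as the set of pairs $(w,\alpha)$, with $w$ in $B^*$ and $\alpha<\omega^\omega$, equipped with the product
\[
(w,\alpha)\,(w',\alpha')\;=\;\big(ww',\;[\alpha]_{\mu(w')}+\alpha'\big).
\]
By~\eqref{E:Truncation}, this is a monoid with unit $(\varepsilon,0)$. It is left-cancellative, since $B^*$ and ordinal addition are, and the unit is its only invertible element.

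For $g=(w,\alpha)$, let $\nu(g)$ be the least integer $v\geq\mu(w)$ such that $\alpha<\omega^v$, that is, such that $[\alpha]_v=0$. From~\eqref{E:Truncation}, we deduce
\begin{equation}\label{E:Nu}
\nu(gg')\;=\;\max\big(\nu(g),\nu(g')\big).
\end{equation}
Thus, for every $d$ in $\Nb$, the set $\Ms_d=\{g\in\Ms\mid\nu(g)\leq d\}$ is a submonoid that contains all the left and right divisors of its elements.

\subsubsection{The family $\Ss$}

We put $\gamma_0=0$ and $\gamma_v=\omega^{v-1}$ for $v\geq 1$. We write $c_v$ for $(\varepsilon,\gamma_v)$, so that $c_0$ is the unit, and we identify $b_r$ with $(b_r,0)$. The following relations hold in $\Ms$:
\begin{equation}\label{E:Relations}
c_uc_v=c_v \;\text{ if } u<v,
\qquad
c_vb_r=b_r \;\text{ if } v\leq r,
\qquad
c_vb_r=b_rc_v \;\text{ if } v>r.
\end{equation}
For $0\leq r\leq v$, we define $\lt{r}{v}=c_vb_r$. This element is $(b_r,\gamma_v)$ if $v>r$, and $(b_r,0)$ if $v=r$. We call $r$ its \emph{floor} and $v$ its \emph{value}. We have $\nu(c_v)=\nu(\lt{r}{v})=v$. Finally, we put
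\[
\Ss\;=\;\{\,c_v\mid v\geq 0\,\}\;\cup\;\{\,\lt{r}{v}\mid 0\leq r\leq v\,\}
\qquad\text{and}\qquad
\Ss_d\;=\;\Ss\cap\Ms_d .
\]

\begin{proposition}\label{P:Family}
The set $\Ss$ is a Garside family in $\Ms$. The head of $g=(w,\alpha)$ is $c_{\nu(g)}$ if $w$ is empty, and $\lt{r}{\nu(g)}$ if $w$ begins with $b_r$. For every $d$, the set $\Ss_d$ is a finite Garside family in $\Ms_d$, with the same heads, and its height is $d+1$.
\end{proposition}

\begin{proof}
Condition (G1) holds because $(w,\alpha)=(w,0)(\varepsilon,\alpha)$, where the first factor is a product of elements $b_r=\lt{r}{r}$ and the second one is a product of elements $c_v$.

For (G2), let $(w',\alpha')$ be a right divisor of an element $s=(w,\alpha)$ of $\Ss$. Since $w$ has at most one letter, $w'$ is $\varepsilon$ or $w$. Since $\alpha$ has at most one term and is of the form $\beta+\alpha'$, the ordinal $\alpha'$ is $0$ or $\alpha$. So $(w',\alpha')$ is one of $(\varepsilon,0)$, $(\varepsilon,\alpha)$, $(w,0)$ and $s$, which all belong to $\Ss$.

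For (G3), we write an element of $\Ss$ as $s=c_v\,(w_0,0)$, where $v=\nu(s)$ and $w_0$ has at most one letter. Its right multiples are the elements
\[
s\,(w',\alpha')\;=\;\big(w_0w',\;[\gamma_v]_{\mu(w_0w')}+\alpha'\big).
\]
Hence $s$ left-divides $g=(w,\alpha)$ if, and only if, $w_0$ is a prefix of $w$ and $[\gamma_v]_{\mu(w)}\leq\alpha$. This inequality means that $v\leq\mu(w)$ or $\gamma_v\leq\alpha$, that is, $v\leq\nu(g)$. We have proved that
\begin{equation}\label{E:Divisibility}
s\dv g
\quad\Longleftrightarrow\quad
w_0 \text{ is a prefix of } w \;\text{ and }\; \nu(s)\leq\nu(g).
\end{equation}
Let $h$ be the element that the statement proposes as the head of $g$. It belongs to $\Ss$, because $r\leq\mu(w)\leq\nu(g)$ when $w$ begins with $b_r$. By~\eqref{E:Divisibility}, the elements $g$ and $h$ have the same left divisors in $\Ss$. So $h$ is the greatest of them.

Since $\Ms_d$ contains the divisors of its elements, (G1), (G2) and (G3) pass to $\Ss_d$. An element of $\Ss$ is determined by $w_0$ and $\nu(s)$. By~\eqref{E:Divisibility}, the sum of $\nu(s)$ and the length of $w_0$ therefore increases strictly along any chain. In $\Ss_d$, this sum lies between $0$ and $d+1$. Conversely, $\Ss_d$ contains the chain $c_0\prec c_1\prec\cdots\prec c_d\prec\lt{0}{d}$.
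\end{proof}

\begin{lemma}\label{L:Rule}
For $u<v$, the rewriting system of $\Ss$ contains the rule
\[
\lt{r}{u}\,\big|\,\lt{r'}{v}\;\longrightarrow\;\lt{r}{v}\,\big|\,\lt{r'}{r'} .
\]
So does the rewriting system of $\Ss_d$ if $v\leq d$.
\end{lemma}

\begin{proof}
By~\eqref{E:Nu} and Proposition~\ref{P:Family}, the head of $\lt{r}{u}\lt{r'}{v}$ is $\lt{r}{v}$, which differs from $\lt{r}{u}$. Since $r\leq u<v$, the relations~\eqref{E:Relations} give
\[
\lt{r}{u}\lt{r'}{v}
\;=\;c_ub_rc_vb_{r'}
\;=\;c_uc_vb_rb_{r'}
\;=\;c_vb_rb_{r'}
\;=\;\lt{r}{v}\lt{r'}{r'} . \qedhere
\]
\end{proof}

Thus the floors never move. A greater value overwrites its left neighbour, and the letter that it leaves falls back to its floor.

\subsection{Counting the steps}

\begin{proposition}\label{P:Count}
Let $r_1,\dots,r_p$ be natural numbers such that $r_i\leq r_{i+1}\leq r_i+1$ for all $i<p$, and put $d=r_p$. There is a rewriting sequence
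\[
\lt{r_1}{r_1}\,\big|\cdots\big|\,\lt{r_p}{r_p}
\;\longrightarrow\;\cdots\;\longrightarrow\;
\lt{r_1}{d}\,\big|\cdots\big|\,\lt{r_p}{d}
\]
that uses only the rules of Lemma~\ref{L:Rule}, with values at most $d$, and that has exactly $\binom{i+d-r_i}{i}-1$ steps at position $i$, for every $1\leq i<p$.
\end{proposition}

\begin{proof}
We argue by induction on $p$. Let $q$ be the number of indices $i$ such that $r_i<d$. If $q=0$, as is the case for $p=1$, the empty sequence is suitable. Otherwise, we have $1\leq q<p$, with $r_q=d-1$ and $r_{q+1}=\cdots=r_p=d$. The sequence is made of three phases.
\begin{enumerate}
\item We apply the induction hypothesis to the first $q$ letters, which brings all their values to $d-1$. For $i\leq q$, this takes $\binom{i-1+d-r_i}{i}-1$ steps at position $i$; for $i=q$, this number is indeed $0$.
\item We perform one step at each of the positions $q,q-1,\dots,1$, in that order. Each time, the left letter has value $d-1$ and the right letter has value $d$, so Lemma~\ref{L:Rule} applies. The resulting word is
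\[
\lt{r_1}{d}\,\big|\,\lt{r_2}{r_2}\,\big|\cdots\big|\,\lt{r_p}{r_p}.
\]
\item We apply the induction hypothesis to the last $p-1$ letters, which brings all their values to $d$. This takes $\binom{i-1+d-r_i}{i-1}-1$ steps at position $i$; for $i=1$, this number is indeed $0$.
\end{enumerate}
For $i\leq q$, the total number of steps at position $i$ is
\[
\binom{i-1+d-r_i}{i}+\binom{i-1+d-r_i}{i-1}-1\;=\;\binom{i+d-r_i}{i}-1 .
\]
For $i>q$, we have $r_i=d$ and no step occurs at position $i$, as required.
\end{proof}

\begin{example}
Let us take the floors $0,1,2,3$ and display only the values. The sequence is
\begin{gather*}
0123\to 1123\to 1223\to 2123\to 2223\to 2233\\
\to 2323\to 3123\to 3223\to 3233\to 3323\to 3333 .
\end{gather*}
Its eleven steps occur at the positions $1,2,1,2,3,2,1,2,3,2,3$. This is the pattern singled out in~\cite{DG16} for words of length four.
\end{example}

\begin{theorem}\label{T:Sharp}
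\leavevmode
\begin{enumerate}[\bf i)]
\item For every $D\geq 1$, the finite Garside family $\Ss_{D-1}$, of height $D$, satisfies
\[
T_{\Ss_{D-1}}(p)\;\geq\;\sum_{k=2}^{D}\binom{p}{k}
\qquad\text{for every $p\geq 1$.}
\]
\item For every $p\geq 1$, we have $T_{\Ss}(p)=T_{\Ss_{p-1}}(p)=2^p-p-1$. Hence $2^p-p-1$ is exactly the greatest length of a rewriting sequence from a word of length $p$ in a quadratic normalisation of class $(4,3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{i)} We put $d=\min(D,p)-1$ and we apply Proposition~\ref{P:Count} to the floors $r_i=d-\min(d,p-i)$. These are $p-d$ zeros followed by $1,2,\dots,d$. We obtain a rewriting sequence for $\Ss_{D-1}$ whose length is
\[
\sum_{i=0}^{p}\left(\binom{i+\min(d,p-i)}{i}-1\right),
\]
where the terms $i=0$ and $i=p$ vanish. Splitting the sum after $i=p-d$, we find that it equals
\begin{align*}
\sum_{i=0}^{p-d}\binom{i+d}{d}+\sum_{k=0}^{d-1}\binom{p}{k}-(p+1)
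&\;=\;\binom{p+1}{d+1}+\sum_{k=0}^{d-1}\binom{p}{k}-(p+1)\\
&\;=\;\sum_{k=2}^{d+1}\binom{p}{k}.
\end{align*}
This is the required number, because $d+1=\min(D,p)$ and $\binom{p}{k}=0$ for $k>p$.

\textbf{ii)} For $D=p$, the sum in~\textbf{i)} equals $2^p-p-1$. Every rewriting sequence for $\Ss_{p-1}$ is also one for $\Ss$, and the reverse inequalities are given by Theorem~\ref{T:DG}.
\end{proof}

Together with Theorem~\ref{T:Polynomial}, this proves~\eqref{E:Summary}.

\subsection{Cancellative examples}

The first two relations of~\eqref{E:Relations} show that $\Ms$ is not right-cancellative and has no additive length function. Neither defect is needed to reach the bound for a given $p$. To see this, we use the interval monoid of a poset, studied by Dehornoy and Wehrung in~\cite{DW17}; we prove the few properties that we need.

\begin{theorem}\label{T:Cancellative}
For every $p\geq 1$, there is a finite Garside family $U$ in a submonoid $I$ of a free group such that $T_U(p)=2^p-p-1$. Moreover, there is a morphism $I\to\Nb$ that vanishes only at $1$.
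\end{theorem}

\begin{proof}
Let $P$ be the set of elements $(w,\alpha)$ of $\Ms_{p-1}$ such that $w$ has at most $p$ letters and $\alpha$ has at most as many terms as $w$ has letters. This set is finite. It contains the partial products of every word of length $p$ whose letters have the form $\lt{r}{v}$ with $v\leq p-1$, because each letter adds one letter to $w$ and at most one term to $\alpha$.

We claim that, if $x\dv z$ are in $P$, then $xH(x\backslash z)$ is in $P$. This element is in $\Ms_{p-1}$, as a left divisor of $z$. Write $x=(w,\alpha)$ and $x\backslash z=(w',\delta)$. If $w'$ is not empty, multiplying $x$ by $H(x\backslash z)$ appends the first letter of $w'$ to $w$ and adds at most one term to $\alpha$, so the claim holds. If $w'$ is empty and $\delta\neq 0$, then $xH(x\backslash z)=(w,\alpha+\gamma)$, where $\gamma$ is the first term of $\delta$. The terms of $\alpha+\gamma$ form an initial segment of those of $\alpha+\delta$. Since $z=(w,\alpha+\delta)$ is in $P$, the claim holds again. The remaining case is $x=z$, which is trivial.

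Let us consider the free group with one generator $e_x$ for each $x$ in $P$. Let $I$ be the submonoid generated by the elements $[x,y]=e_x^{-1}e_y$, for $x\prec y$ in $P$. We have $[x,y][y,z]=[x,z]$. So every element of $I$ can be written as
\begin{equation}\label{E:Interval}
[x_1,y_1]\cdots[x_n,y_n],\qquad\text{with $y_j\neq x_{j+1}$ for all $j<n$,}
\end{equation}
and this expression is unique because it spells a reduced word of the free group. Two such expressions are multiplied by concatenation, followed by at most one merge at the junction. We deduce three facts:
\begin{itemize}
\item the only invertible element of $I$ is $1$;
\item the right divisors of $[x,y]$ are $1$ and the elements $[z,y]$ with $x\dv z\prec y$;
\item $[x,y]$ left-divides a nontrivial element~\eqref{E:Interval} if, and only if, $x=x_1$ and $y\dv y_1$.
\end{itemize}

Let $U$ consist of $1$ and of the elements $[x,y]$ such that $x\backslash y$ is in $\Ss$. Condition (G2) for $U$ follows from the second fact and from (G2) for $\Ss$. By the third fact and the claim, a nontrivial element~\eqref{E:Interval} has a greatest left divisor in $U$, namely
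\begin{equation}\label{E:IntervalHead}
\big[\,x_1,\;x_1H(x_1\backslash y_1)\,\big].
\end{equation}
This gives (G3). The element~\eqref{E:IntervalHead} is not trivial and $P$ is finite, so removing heads repeatedly decomposes every $[x,y]$ over $U$. This gives (G1).

Now we take the rewriting sequence of length $2^p-p-1$ from Theorem~\ref{T:Sharp}. Its letters are nontrivial and its partial products lie in $P$. We replace each of its words, with partial products $x_0,\dots,x_p$, by the word $[x_0,x_1]\,|\cdots|\,[x_{p-1},x_p]$ over $U$. Comparing~\eqref{E:Step} and~\eqref{E:IntervalHead}, we see that every step becomes a step of the rewriting system of $U$. With Theorem~\ref{T:DG}, this gives $T_U(p)=2^p-p-1$.

Finally, let $\ell(x)$ be the number of elements $y$ of $P$ such that $y\prec x$. The morphism from the free group to $\mathbb{Z}$ that sends $e_x$ to $\ell(x)$ is positive on every $[x,y]$, so it restricts to the required morphism $I\to\Nb$.
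\end{proof}

\begin{remark}
The family $U$ of Theorem~\ref{T:Cancellative} has to depend on $p$. Indeed, assume that a morphism $\ell:M\to\Nb$ vanishes only at $1$ and is at most $L$ on a Garside family $S$. By~\eqref{E:Step}, every step increases $\ell(x_1)+\cdots+\ell(x_{p-1})$, so that $T_S(p)\leq Lp(p-1)/2$.
\end{remark}

\end{document}
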